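\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\zint}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ZVASS}{$\mathbb{Z}$-VASS}
\newcommand{\ZRM}{$\mathbb{Z}$-RM}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNEXP}{\textsf{coNEXP}}
\newcommand{\one}{\vec{1}}
\newcommand{\Diag}{\mathfrak{D}}

\begin{document}

\title{Coverability and Inclusion for\\ Integer Register Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Integer register machines extend integer vector addition systems with states (\ZVASS) by affine updates. When updates may multiply each counter by a constant, coverability was known to be decidable for one counter and undecidable for four. Haase and Halfon left the cases of two and three counters open, and we settle both. With two counters coverability is \PSPACE-complete, although reachability is undecidable. With three counters it is undecidable, even if counters can only be incremented, decremented and doubled. The upper bound rests on a geometric description of the configurations from which the target can be covered: up to an exponential error, they form a cone. We also classify the inclusion problem. For \ZVASS\ extended by one block of counters that is updated by an arbitrary fixed set of matrices, inclusion is decidable exactly when every matrix in the generated monoid has finitely many powers.
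\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) has a finite control and finitely many counters over the natural numbers, to which its transitions add constants. Three questions dominate the study of this model. Reachability asks for a run between two given configurations, coverability asks for a run that ends component-wise above a given configuration, and inclusion compares the sets of counter values that two systems can reach. Allowing the counters to become negative yields \ZVASS, an over-approximation that is much easier to analyse. Haase and Halfon~\cite{HH14} showed that for \ZVASS, with or without resets, reachability and coverability are \NP-complete and inclusion is \coNEXP-complete. They obtained these systems as the simplest \emph{integer register machines}, whose transitions apply affine maps to the counters, and they asked how far decidability extends.

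The first step beyond resets is to multiply counters by constants, that is, to allow diagonal matrices. For reachability the border is known: the problem is \PSPACE-complete for one counter~\cite{FGH13,JK20} and undecidable for two~\cite{Rei15}. Coverability is more delicate. If every counter is accompanied by its negation, then inequalities can enforce equalities, and this gives undecidability for four counters. With fewer counters there is no room for that construction. The general algorithms for monotone systems do not apply either, because $\zint^2$ has infinite antichains. The cases of two and three counters were left open in~\cite[Appendix~A.2]{HH14}.

\subsubsection*{Our contribution.}
We locate the decidability border of coverability for diagonal matrices exactly. The new entries of the following table are in bold.
\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c}
\hline
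counters & $1$ & $2$ & $3$\\
\hline
reachability & \PSPACE-complete & undecidable & undecidable\\
coverability & in \PSPACE & \textbf{PSPACE-complete} & \textbf{undecidable}\\
\hline
\end{tabular}
\end{center}
For two counters (Theorem~\ref{thm:two}), we attach to each control state a cone that decides coverability for all configurations outside a band of exponential width. Inside the band, the machine behaves like a machine with one register. For three counters (Theorem~\ref{thm:three}), we replace the equality test of earlier reductions by two lexicographic inequalities that share a counter. An order-preserving transducer makes the two inequalities point in opposite directions. The machines in this reduction only increment, decrement and double their counters.

We complement these results with a dichotomy for inclusion that holds for arbitrary matrices (Theorem~\ref{thm:inclusion}). Once ordinary counters are available, a single matrix with infinitely many powers makes inclusion undecidable, and in the absence of such a matrix the problem is decidable. We do not settle coverability for non-diagonal non-negative matrices in dimension two; see Section~\ref{sec:conclusion}.

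\subsubsection*{Related Work.}
Blondin \emph{et al.}~\cite{BHMR21} showed that integer register machines whose matrices generate a finite monoid have effectively semi-linear reachability sets. Their idea of guessing, in the control, the product of the matrices still to be applied is used in Lemma~\ref{lem:normal} and in Section~\ref{sec:inclusion}. Blondin and Raskin~\cite{BR21} proved that reachability is \NP-complete, \PSPACE-complete or undecidable for every class of matrices that is closed under products and under adding and renaming counters. Kucharek and Hofman~\cite{KH26} refined the picture for transfers. In these works the dimension is unbounded, so that coverability and reachability are inter-reducible. The difference between the two problems appears only in fixed dimension.

For a single register, Finkel, G\"oller and Haase~\cite{FGH13} gave a polynomial-space algorithm that tracks large values only modulo the effect of a cycle. The last step of our algorithm adapts this idea to an exponentially large graph. Storing words as the digits of a counter is classical, and in the present setting it is due to Reichert~\cite{Rei15}.

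Over the natural numbers, coverability is decidable for non-negative matrices in every dimension~\cite{FMP04}. Thus passing to the integers destroys decidability already for three doubling counters. Blondin, Finkel and McKenzie~\cite{BFM17} extended coverability algorithms to orders that are not well-founded, but they still require all antichains to be finite.

\section{Preliminaries}

\subsubsection*{General Notation.}
Vectors are compared component-wise, $\|\cdot\|$ is the maximum norm, and $\one$ is the all-ones vector. We write $y^+=\max(y,0)$. An integer vector is \emph{primitive} if its entries have greatest common divisor one. The set of diagonal matrices in $\zint^{d\times d}$ is denoted by $\Diag_d$. Numbers in the input are written in binary.

\subsubsection*{Integer Register Machines.}
\begin{definition}
Let $\mathfrak{A}$ be a set of square integer matrices. An \emph{integer register machine over $\mathfrak{A}$}, or \ZRM$(\mathfrak{A})$, consists of a dimension $d$, a finite set of states, and a finite set of transitions $(q,A,\vec{b},q')$ with $A\in\mathfrak{A}\cap\zint^{d\times d}$ and $\vec{b}\in\zint^d$. Such a transition leads from the configuration $q(\vec{v})$ to $q'(A\vec{v}+\vec{b})$, for every $\vec{v}\in\zint^d$.
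\end{definition}
A \emph{path} is a sequence of consecutive transitions, and a \emph{run} is the sequence of configurations obtained by applying a path. There are no guards, so every path starting in $q$ can be applied to every $q(\vec{v})$. A \ZVASS\ is a machine that uses only the identity matrix. We write $\mathit{reach}(\mathcal{A},q(\vec{v}))$ for the set of vectors that $\mathcal{A}$ can reach from $q(\vec{v})$, in any state. We consider the following problems.
\begin{itemize}
\item \emph{Reachability:} is there a run from $q(\vec{v})$ to $q'(\vec{v}')$?
\item \emph{Coverability:} is there a run from $q(\vec{v})$ to some $q'(\vec{w})$ with $\vec{w}\ge\vec{v}'$?
\item \emph{Inclusion:} is $\mathit{reach}(\mathcal{A},q(\vec{v}))\subseteq\mathit{reach}(\mathcal{B},p(\vec{w}))$?
\end{itemize}

\subsubsection*{Known Results.}
Reachability in \ZRM$(\Diag_1)$ is \PSPACE-complete~\cite{FGH13,JK20}. Running a counter $x$ together with $-x$ reduces it to coverability in \ZRM$(\Diag_2)$, as observed in~\cite{HH14}.
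\begin{lemma}\label{lem:hard}
Coverability in \ZRM$(\Diag_2)$ is \PSPACE-hard.
\end{lemma}
For Section~\ref{sec:inclusion}, we recall that the set of vectors with which a \ZVASS\ reaches a given state is defined by an existential Presburger formula that is computable in polynomial time. Moreover, inclusion for \ZVASS\ is \coNEXP-hard~\cite{HH14}, and validity of $\Pi_2$-sentences of Presburger arithmetic is in \coNEXP~\cite{Haa14}.

\section{Coverability in Dimension Two is in \PSPACE}\label{sec:two}

The idea of this section is to regard the two counters as accounts in two currencies. A cycle that raises one counter at the expense of the other fixes an exchange rate, and multiplications rescale such rates. Unless the rates allow arbitrage, the best rates available from a state determine, up to an exponential error, which debts can still be settled. A run whose fate is not decided by this estimate must stay close to one of finitely many rays, and there it is described by a single number.

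\begin{theorem}\label{thm:two}
Coverability in \ZRM$(\Diag_2)$ is \PSPACE-complete.
\end{theorem}

By Lemma~\ref{lem:hard}, only the upper bound remains to be shown. We call the diagonal entries of a matrix its \emph{multipliers}, and we first make them positive.

\begin{lemma}\label{lem:normal}
Coverability in \ZRM$(\Diag_2)$ reduces in polynomial time to instances in which all multipliers are at least $1$, the source is $q_0(\vec{0})$, the target is $q_f(\vec{0})$ for a state $q_f\ne q_0$ without outgoing transitions, and every state lies on a path from $q_0$ to $q_f$.
\end{lemma}
\begin{proof}
Add a first transition that adds the source vector and a last one that subtracts the target vector. For each counter, let the control guess the sign $\varepsilon\in\{-1,0,1\}$ of the product of all multipliers that are still to be applied to it, and let the counter hold $\varepsilon$ times its original value. An update $x\mapsto ax+g$ may change the guess from $\varepsilon$ to $\varepsilon'$ if $\varepsilon=\mathrm{sgn}(a)\,\varepsilon'$. It is then replaced by $x\mapsto\max(|a|,1)\,x+\varepsilon' g$, which maintains the invariant. The initial guesses are chosen freely from a new initial state, and the final guesses must be $1$. Every path of the original machine has exactly one consistent sequence of guesses. Finally, delete the states that are not on a path from $q_0$ to $q_f$. If there is no such path, the instance is negative.\qed
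\end{proof}

Fix such an instance with $n$ states, and let $\Delta\ge2$ bound the absolute values of all its constants. We call the counters $x$ and $y$. Every definition and argument below has a \emph{mirror image}, obtained by exchanging the two counters. A path $\pi$ acts as
\[
(x,y)\mapsto(a_\pi x+g_\pi,\;c_\pi y+f_\pi).
\]
A path is \emph{short} if it has at most $n$ transitions, and by a \emph{cycle} we always mean a non-empty short closed path. Every path can be reduced to a short one by repeatedly cutting out cycles.

Put $H=2\Delta^n$. Then $n\Delta\le H$, and the four coefficients of a short path have absolute value at most $H$. A number is \emph{small} if its absolute value is at most $H^{\kappa}$, for a constant $\kappa$ that does not depend on the instance. Small integers have polynomially many bits. A configuration is \emph{winning} if $q_f(\vec{0})$ can be covered from it. Every configuration with $x,y\ge H$ is winning, since a short path leads to $q_f$.

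\subsubsection*{Prices and Cones.}
\begin{definition}
A \emph{$y$-pump} at a state $p$ is a cycle $\gamma$ at $p$ with $c_\gamma=1$ and $f_\gamma>0$. Its \emph{rate} is $f_\gamma/|g_\gamma|$ if $a_\gamma=1$ and $g_\gamma<0$, and is $\infty$ otherwise. The \emph{price} $R_q\in[0,\infty]$ is the supremum of
\[
(a_\pi/c_\pi)\cdot\mathrm{rate}(\gamma)
\]
over all paths $\pi$ from $q$, possibly empty, and all $y$-pumps $\gamma$ at the end of $\pi$. We set $R_q=0$ if no $y$-pump is reachable from $q$. The mirror images of these notions are \emph{$x$-pumps} and the price $S_q$.
\end{definition}
Informally, $R_q$ is the amount of $y$ that one unit of $x$ can buy. We have $R_q=\infty$ if a $y$-pump of infinite rate is reachable from $q$, or if a cycle $\gamma$ with $a_\gamma>c_\gamma$ lies on a path from $q$ to a $y$-pump. In all other cases, cutting out cycles does not lower $a_\pi/c_\pi$. Then $R_q$ is either $0$, or it is attained by a short path and is a quotient of two integers from $[1,H^2]$. In particular, the prices can be computed in polynomial space.

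For a transition from $q$ to $q'$ with multipliers $a$ and $c$, the definition gives
\begin{equation}\label{eq:prices}
R_q\ge(a/c)\,R_{q'}\qquad\text{and}\qquad S_q\ge(c/a)\,S_{q'}.
\end{equation}
So a price that is finite stays finite along every path. We now define the \emph{cone} $\Gamma_q=X_q\cup Y_q\subseteq\mathbb{R}^2$ by
\[
X_q=\{(x,y):x\ge0,\ y+R_qx\ge0\},\qquad
Y_q=\{(x,y):y\ge0,\ x+S_qy\ge0\},
\]
where an inequality that involves an infinite price is omitted. The set $\Gamma_q$ is closed and upward closed, but not necessarily convex. Its boundary consists of the two rays spanned by $(1,-R_q)$ and $(-S_q,1)$, to be read as $(0,-1)$ and $(-1,0)$ when the price is infinite. By~\eqref{eq:prices}, for every transition from $q$ to $q'$ with matrix $A$,
\begin{equation}\label{eq:cones}
A\vec{v}\in\Gamma_{q'}\quad\text{implies}\quad\vec{v}\in\Gamma_q.
\end{equation}

\begin{lemma}\label{lem:above}
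If $\vec{v}-5H^2\cdot\one\in\Gamma_q$, then $q(\vec{v})$ is winning.
\end{lemma}
\begin{proof}
Let $\vec{v}=(x,y)$. By symmetry we may assume that $\vec{v}-5H^2\cdot\one\in X_q$, so $x\ge5H^2$. It suffices to make both counters at least $H$. If $R_q=0$, this is already the case.

Suppose that $0<R_q<\infty$, so that $y+R_qx\ge5H^2$. Let the short path $\pi$ and the pump $\gamma$ attain $R_q$, and put $e=-g_\gamma$. Applying $\pi$ yields $(x',y')$ with $x'\ge H$. Now apply $\gamma$ exactly $\lfloor(x'-H)/e\rfloor$ times. The first counter stays at least $H$, and the second becomes at least
\[
y'+\frac{f_\gamma}{e}(x'-H)-f_\gamma
=c_\pi(y+R_qx)+f_\pi+\frac{f_\gamma}{e}(g_\pi-H)-f_\gamma
\ge 3H^2-2H\ge H.
\]

Suppose that $R_q=\infty$. A short path lowers a non-negative $x$ by at most $H$, and a cycle $\gamma$ with $a_\gamma\ge2$ multiplies a non-negative value of $x-H$ by at least $a_\gamma$. If a $y$-pump of infinite rate is reachable, we go there by a short path and iterate it. This raises $y$ arbitrarily and does not lower $x$. Otherwise, we go by a short path to a cycle with multipliers $a>c$ from which a $y$-pump is reachable. After $k$ iterations of this cycle and a short path to the pump, we have $x\ge a^k$ and $|y|=O(kc^k)$. Then $O(kc^k)$ iterations of the pump raise $y$ to at least $H$, at a cost of $O(kc^k)$ for $x$. For large $k$ this leaves $x\ge H$.\qed
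\end{proof}

Next we single out the states that allow arbitrage. A state $p$ is \emph{critical} if it has a $y$-pump $\gamma$ such that
\[
S_p=\infty,\qquad\text{or}\qquad
a_\gamma=1,\quad 0<S_p<\infty\quad\text{and}\quad g_\gamma+S_pf_\gamma>0,
\]
or if the mirror image of this condition holds. Iterating $\gamma$ makes $y$ tend to infinity, and in the second case also $x+S_py$. By Lemma~\ref{lem:above}, every configuration in a critical state is therefore winning. All states are reachable from $q_0$, so an instance with a critical state is positive. This can be tested in polynomial space, and \emph{from now on we assume that no state is critical}.

It follows that every cycle $\gamma$ at a state $p$ with $a_\gamma=c_\gamma=1$ satisfies
\begin{equation}\label{eq:cycles}
g_\gamma+S_pf_\gamma\le0\ \text{ if }S_p<\infty,\qquad
f_\gamma+R_pg_\gamma\le0\ \text{ if }R_p<\infty.
\end{equation}
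To see the first inequality, suppose that $g_\gamma>0$. Then $\gamma$ is an $x$-pump of rate at most $S_p$, so $f_\gamma<0$ and $g_\gamma\le S_p|f_\gamma|$. If $g_\gamma\le0$, the inequality is trivial unless $f_\gamma>0$ and $S_p>0$, and then it holds because $p$ is not critical. The second inequality is the mirror image.

\subsubsection*{Debts that Cannot Be Settled.}
We now prove a converse of Lemma~\ref{lem:above}. We measure a \emph{debt} along a run, and show that multiplications inflate a large debt while additions hardly reduce it. The following observation combines these two effects.

\begin{lemma}\label{lem:debt}
Let $0<\eta\le1$ and $E\ge0$, and let $d_0,\dots,d_m$ be real numbers with $d_m\le E$. Suppose that each step from $i$ to $i+1$ is declared \emph{neutral} or \emph{expanding}, in such a way that
\begin{enumerate}
\item[(a)] $d_i\le d_j+E$ whenever $i\le j$ and all steps from $i$ to $j$ are neutral, and
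\item[(b)] $d_i\le\max(E,\,(1-\eta)d_{i+1}+E)$ whenever the step from $i$ is expanding.
\end{enumerate}
Then $d_0\le3E/\eta$.
\end{lemma}
\begin{proof}
By backward induction, $d_i\le2E/\eta$ if $i=m$ or the step from $i$ is expanding, and $d_i\le2E/\eta+E$ for all $i$. The second claim follows from the first by~(a). The first follows from the second by~(b), because $(1-\eta)(2E/\eta+E)+E\le2E/\eta$.\qed
\end{proof}

\begin{lemma}\label{lem:below}
There is a small integer $C\ge5H^2$ such that $\vec{v}+C\cdot\one\in\Gamma_q$ for every winning configuration $q(\vec{v})$.
\end{lemma}
\begin{proof}
We first treat a single counter, and then distinguish cases according to which prices are finite. When we discuss a step, $a$ and $c$ are its multipliers and primes refer to the configuration after the step.

\medskip\noindent\emph{Step 1: a counter without pumps.}
Consider a run none of whose steps starts in a state with an $x$-pump, and suppose that $x\ge-E$ at its end, where $E\ge H$. We claim that $x\ge-6E$ at its start. Take the debt $d=-x$, and call a step neutral if $a=1$. A neutral path decomposes into a short path and cycles that do not raise $x$, which gives~(a). For $a\ge2$ we have $d\le(d'+\Delta)/a$, which gives~(b) with $\eta=1/2$. The claim follows from Lemma~\ref{lem:debt}.

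In particular, a winning configuration has $x\ge-6H$ if $S_q=0$, and it has $y\ge-6H$ if $R_q=0$.

\medskip\noindent\emph{Step 2: both prices are finite.}
They then stay finite along a run to the target. As the debt of a configuration $p(\vec{v})$ on this run, take
\[
\delta_p(\vec{v})=\min\{s\in\mathbb{R}:\vec{v}+s\cdot\one\in\Gamma_p\}.
\]
Write $R=R_p$ and $S=S_p$. Inspecting the four quadrants shows that $\Gamma_p$ is the intersection of the half-planes $y+Rx\ge0$ and $x+Sy\ge0$ if $RS\le1$, and their union otherwise. Accordingly, $\delta_p$ is the maximum or the minimum of
\[
\delta^1=-\frac{y+Rx}{1+R}\qquad\text{and}\qquad\delta^2=-\frac{x+Sy}{1+S}.
\]
Put $E=2H^2$ and $\eta=1/(4H^2)$, and call a step neutral if $a=c=1$. At the end of the run the debt is at most $0$.

For~(a), note that by~\eqref{eq:prices} neither price increases along neutral steps. A neutral path therefore consists of at most $n$ stretches with constant prices, separated by single steps. Each stretch decomposes into a short path and cycles. By~\eqref{eq:cycles}, the cycles lower neither $\delta^1$ nor $\delta^2$. The short path lowers each of them by at most $H$, since both are convex combinations of $-x$ and $-y$. A separating step shrinks the cone and so lowers the debt by at most $\Delta$. The total is at most $n(H+\Delta)\le E$.

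For~(b), consider a step from $p(\vec{v})$ to $p'(\vec{v}')$ with matrix $A$ where, by symmetry, $a\ge2$. Let $s=\max(0,\delta_{p'}(\vec{v}')+\Delta)$. Then $A\vec{v}+s\cdot\one\in\Gamma_{p'}$. By~\eqref{eq:cones} and upward closure, $\vec{v}+(s/2,s)\in\Gamma_p$. If this point lies in the second half-plane, then
\[
\delta^2\le\Bigl(1-\frac{1}{2+2S}\Bigr)s\le(1-\eta)s.
\]
If it lies in the first half-plane and $R>0$, then $R\ge H^{-2}$ and
\[
\delta^1\le\Bigl(1-\frac{R}{2+2R}\Bigr)s\le(1-\eta)s.
\]
If $R=0$, then $\delta^1=-y\le6H\le E$ by Step~1. Whether $\Gamma_p$ is the intersection or the union, we obtain $\delta_p(\vec{v})\le\max(E,(1-\eta)s)$, which implies~(b). By Lemma~\ref{lem:debt}, the initial debt is at most $24H^4$.

\medskip\noindent\emph{Step 3: exactly one price is infinite.}
Say $R_q=\infty$ and $S_q<\infty$. Follow a run to the target up to the first state $p$ with $R_p<\infty$, which exists since $R_{q_f}=0$. None of the earlier states has an $x$-pump, as it would be critical. Take the debt $d=-x-Sy^+$, where $S\le H^2$ is the price of the current state. By Step~2, $d$ has a small upper bound at the end of this part of the run. By~\eqref{eq:prices}, every step satisfies
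\[
x'+S'(y')^+\le ax+\Delta+S'(cy^++\Delta)\le a(x+Sy^+)+E_0,
\qquad E_0=\Delta(1+H^2).
\]
Hence $d\le(d'+E_0)/a$. Call a step neutral if $a=1$. Then~(b) holds with $\eta=1/2$ for every $E\ge E_0$.

Along a neutral path $S$ does not increase. So it changes in fewer than $n$ steps, each of which lowers $d$ by at most $E_0$. Consider a stretch between these steps. If $S=0$, then $d$ falls by at most $H$, as in Step~1. If $S>0$, then $c=1$ throughout by~\eqref{eq:prices}. Every cycle $\gamma$ cut out of the stretch has $g_\gamma\le0$, since it is not an $x$-pump. Together with~\eqref{eq:cycles} this gives $g_\gamma+Sf_\gamma^+\le0$. The function $(g,f)\mapsto g+Sf^+$ is subadditive, so $d$ falls by at most $H+H^3$ along the stretch. Thus~(a) holds with a small $E$.

Lemma~\ref{lem:debt} now yields $x+S_qy^+\ge-C_1$ at the start, for a small $C_1\ge 0$. The point $\vec{v}+C_1\cdot\one$ lies in $X_q$ if $y\le0$, and in $Y_q$ if $y>0$.

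\medskip\noindent\emph{Step 4: both prices are infinite.}
Follow a run to the target up to the first state with a finite price. By Steps~2 and~3, one of the counters is then at least $-C_2$, for a small $C_2\ge H$. None of the earlier states has a pump of either kind, as it would be critical. By Step~1, the same counter is at least $-6C_2$ at the start. Since $\Gamma_q=\{x\ge0\}\cup\{y\ge0\}$, we get $\vec{v}+6C_2\cdot\one\in\Gamma_q$.\qed
\end{proof}

\subsubsection*{Runs along a Ray.}
Call $q(\vec{v})$ \emph{safe} if $\vec{v}-C\cdot\one\in\Gamma_q$, or if $q=q_f$ and $\vec{v}\ge\vec{0}$. Call it \emph{good} if it has a safe successor. Safe configurations are winning by Lemma~\ref{lem:above}, and $q_0(\vec{0})$ is not safe. Hence the instance is positive if, and only if, some run from $q_0(\vec{0})$ ends in a good configuration. We may cut such a run so that none of its configurations is safe. By Lemma~\ref{lem:below}, each of them is then within distance $C$ of one of the two rays that bound its cone.

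A \emph{node} is a triple $(q,\vec{u},\vec{w})$, where $\vec{u}$ is the primitive vector spanning one of the two rays of $\Gamma_q$, and $\vec{w}\in\zint^2$ has $\|\vec{w}\|\le C+H^2$. Together with an integer $t$, it \emph{represents} the configuration $q(t\vec{u}+\vec{w})$. Since $\|\vec{u}\|\le H^2$, every configuration on a run as above is represented by a node and some $t\ge0$.

We draw an \emph{edge} from $(q,\vec{u},\vec{w})$ to $(q',\vec{u}',\vec{w}')$, labelled $t\mapsto kt+j$ with integers $k\ge1$ and $j$, if there is a transition $(q,A,\vec{b},q')$ with
\[
A\vec{u}=k\vec{u}'\qquad\text{and}\qquad A\vec{w}+\vec{b}=j\vec{u}'+\vec{w}'.
\]
For every $t$, an edge describes an actual step between the represented configurations. The number $N$ of nodes is small, and so is some bound $J\ge1$ on all the numbers $|j|$.

\begin{lemma}\label{lem:rays}
There is a small integer $B\ge(N+2)J$ with the following properties.
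\begin{enumerate}
\item[(i)] Every step from a configuration represented by a node and $t\ge B$ to a configuration represented by a node and $t'\ge0$ follows an edge between these nodes, with $t'=kt+j$.
\item[(ii)] For each node, either all configurations that it represents with $t\ge B$ are good, or none of them is.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(i), we have $tA\vec{u}-t'\vec{u}'=\vec{z}$, where $\vec{z}=\vec{w}'-A\vec{w}-\vec{b}$ has small entries. Hence $t\cdot\det(A\vec{u},\vec{u}')=\det(\vec{z},\vec{u}')$. If $t$ exceeds the absolute value of the right-hand side, then $A\vec{u}$ is parallel to $\vec{u}'$. As $\vec{u}'$ is primitive and $A\vec{u}\neq\vec{0}$, we get $A\vec{u}=k\vec{u}'$ for a non-zero integer $k$. Now $|kt-t'|\le\|\vec{z}\|$, so $k\ge1$ as soon as $t>\|\vec{z}\|$. Take $j=t'-kt$.

For~(ii), goodness of $q(t\vec{u}+\vec{w})$ is a Boolean combination of inequalities $\alpha t+\beta\ge0$ with small integers $\alpha$ and $\beta$. Each of them has a constant truth value for $t>|\beta|$.\qed
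\end{proof}

We call a node \emph{good} if the first alternative in~(ii) holds. Put
\[
M=(N+1)J,\qquad B'=B+M,\qquad B''=B'+NMJ.
\]

\begin{proof}[of Theorem~\ref{thm:two}]
We describe a nondeterministic procedure. It stores a configuration, initially $q_0(\vec{0})$, whose norm is limited by a small bound. The bound is large enough for all configurations represented with $0\le t<B''$ and for their successors. The procedure may apply transitions, and it accepts if the stored configuration is good.

If the stored configuration is represented by a node $\nu$ and some $t\ge B''$, the procedure may also \emph{jump}. To do so, it guesses a modulus $\mu\in[1,M]$ and then a walk from $\nu$, one edge at a time, tracking only $t\bmod\mu$. Suppose the walk ends at $\nu'$ with residue $r$. If $\nu'$ is good, the procedure accepts. Otherwise, it guesses a closed walk at $\nu'$ all of whose edges have $k=1$, and checks that the partial sums of the numbers $j$ stay in $[-M,M]$ and end at $-\mu$. It then continues from the configuration represented by $\nu'$ and some $t'\in[B,B')$ with $t'\equiv r\pmod\mu$.

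The procedure stores a constant number of states and small integers, so it runs in polynomial space. By Savitch's theorem, it remains to show that it is correct.

\medskip\noindent\emph{Soundness.}
The walk guessed in a jump can be shortened to fewer than $N\mu\le NM$ edges without changing its last node or its last residue. An edge lowers a non-negative $t$ by at most $J$. So the shortened walk describes a run that reaches $\nu'$ with a value $t''\ge B'$, where $t''\equiv r\pmod\mu$. If $\nu'$ is good, this run ends in a good configuration. Otherwise, $t''-t'$ is a positive multiple of $\mu$, and iterating the closed walk leads to $t'$. Hence all stored configurations are reachable, and the procedure accepts only positive instances.

\medskip\noindent\emph{Completeness.}
Take a run to a good configuration whose $i$-th configuration is represented by a node $\nu_i$ and $t_i\ge0$, for all $i$. The procedure follows this run until it meets an index $i$ with $t_i\ge B''$. If $t$ stays at least $B$ until the end of the run, then by Lemma~\ref{lem:rays} the remaining steps form a walk to a good node, and a jump accepts.

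Otherwise, let $i_2>i$ be the first index with $t_{i_2}<B$. All steps from $i$ to $i_2$ follow edges, so each lowers $t$ by at most $J$. Let $i_1<i_2$ be the last index with $t_{i_1}\ge B'$. For $l=0,\dots,N$, consider the first index after $i_1$ at which $t<B'-lJ$. At this index,
\[
t\in[B'-(l+1)J,\;B'-lJ)\subseteq[B,B').
\]
These $N+1$ indices are distinct and precede $i_2$, and two of them carry the same node. Between these two, $t$ stays in $[B,B')$. So every edge there has $k=1$, because $2B-J\ge B'$. We have found a closed walk that lowers $t$ by some $\mu\in[1,M]$ and has partial sums in $[-M,M]$. With this modulus, the procedure can jump from index $i$ to the earlier of the two indices. Repeating the argument, it eventually accepts.\qed
\end{proof}

The theorem extends to machines that may also swap their two counters, since the control can record which counter is which.

\section{Coverability in Dimension Three is Undecidable}\label{sec:three}

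This section shows that one more counter changes the picture completely.

\begin{theorem}\label{thm:three}
Coverability in \ZRM$(\Diag_3)$ is undecidable. This holds already for machines in which every transition increments, decrements or doubles one counter, or does nothing.
\end{theorem}

With three counters we can generate three words as digit strings and test that two of them are lexicographically at least as large as the remaining one. The difficulty is that both tests point in the same direction. We overcome it with a strictly increasing map $\sigma$ on words. Roughly speaking, $w\ge\sigma(w)$ and $\sigma(\sigma(w))\ge\sigma(w)$ together force $w$ to be a fixed point of $\sigma$.

We reduce from the halting problem for deterministic \emph{queue automata}. Such an automaton has a finite control, an alphabet $\Lambda$ and a given initial queue content. In each step it removes the first letter of the queue. This letter and the current state determine the next state and a word that is appended to the queue. On an empty queue the automaton is stuck. It is undecidable whether a designated state $h$ is ever entered, since these automata simulate tag systems~\cite{Min61}. We may assume that $h$ is never left.

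Fix a queue automaton, and choose $k\ge2$ greater than the length of the initial content and of every appended word. Let $\Sigma=\Lambda\cup\{\square\}$, where $\square$ is a new blank letter. We identify $\Sigma$ with $\{1,\dots,|\Sigma|\}$ and compare words of equal length lexicographically.

In a word $w=w_0\cdots w_{s-1}$ over $\Sigma$, call position $i$ \emph{live} if $k\nmid i$ and $w_i\ne\square$. Feed the live letters of $w$, from left to right, to the control of the automaton. We say that $w$ is \emph{halting} if this drives the control to $h$. Define
\[
\sigma(w)=w_0e_0\,w_1e_1\cdots w_{s-1}e_{s-1},
\]
where each $e_i$ is padded with blanks to length $k-1$. Before padding, $e_0$ is the initial queue content. For a live position $i$, the word $e_i$ is the word that the control appends on reading $w_i$. All other $e_i$ consist of blanks only. The map $\sigma$ is computed by a deterministic finite transducer that writes $k$ letters for each letter it reads.

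\begin{lemma}\label{lem:sigma}
\begin{enumerate}
\item[(i)] For words of equal length, $w\le w'$ if, and only if, $\sigma(w)\le\sigma(w')$.
\item[(ii)] The automaton enters $h$ if, and only if, some non-empty halting word $w$ is a prefix of $\sigma(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(i), suppose that $w$ and $w'$ first differ at position $i$. Then $\sigma(w)$ and $\sigma(w')$ first differ at position $ki$, where they carry the letters $w_i$ and $w'_i$.

For~(ii), let $w$ be a prefix of $\sigma(w)$. The positions of $\sigma(w)$ that are not divisible by $k$ spell $e_0e_1\cdots$. Up to blanks, this is the initial content followed by the words appended on reading the live letters of $w$. Moreover, a live letter at position $j$ stems from $e_{\lfloor j/k\rfloor}$, and $\lfloor j/k\rfloor<j$. By induction, the live letters of $w$ are exactly the letters that the automaton removes in its first steps. So if $w$ is halting, the automaton enters $h$.

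Conversely, the letter of $\sigma(w)$ at a position $j\ge1$ depends only on $w_0,\dots,w_{\lfloor j/k\rfloor}$. Starting from $w_0=\square$, we can therefore define an infinite word each of whose prefixes $w$ is a prefix of $\sigma(w)$. This word contains every $e_i$, so every letter that enters the queue occurs in it as a live letter. If the automaton enters $h$, a long enough prefix is halting.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:three}]
Let $\beta>|\Sigma|$ be a power of two. For a word $u$ over $\{0,\dots,\beta-1\}$, let $[u]$ be its value in base $\beta$, most significant digit first. A digit can be appended to a counter by doublings and increments. It can be appended to the negation of a counter by doublings and decrements. Our machine has counters $x,y,z$, initially zero, and works in three phases.
\begin{enumerate}
\item It guesses a non-empty word $w$ over $\Sigma$ letter by letter. Its control runs two copies of the transducer, the second reading the output of the first. It appends $w$ to $z$, the word $\sigma(w)$ to $-y$, and $\sigma(\sigma(w))$ to $x$. It may leave this phase only if $w$ is halting.
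\item It repeats the following any number $r\ge0$ of times: append $k^2-k$ digits $0$ to $-y$, and $k^2-1$ digits $\beta-1$ to $z$.
\item It repeatedly decrements $x$ and $z$ and increments $y$, and then moves to its final state.
\end{enumerate}
The target is $\vec{0}$ in the final state. Let $s=|w|$. After the second phase, the values of $x$, $-y$ and $z$ are
\[
X=[\sigma(\sigma(w))],\qquad
Y=[\sigma(w)\,0^{(k^2-k)r}],\qquad
Z=[w\,(\beta-1)^{(k^2-1)r}],
\]
where the exponents denote repetition of a digit. The third phase can cover the target if, and only if, $X\ge Y$ and $Z\ge Y$.

All three leading digits are non-zero, and the three numbers have $k^2s$, $ks+(k^2-k)r$ and $s+(k^2-1)r$ digits, respectively. Thus $X\ge Y$ forces $r\le s$, and $Z\ge Y$ forces $r\ge s$. For $r=s$ the three lengths agree, and the comparisons are lexicographic. Let $w'$ be the prefix of length $s$ of $\sigma(w)$.

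Since $w$ is padded with the largest digit, $Z\ge Y$ holds exactly if $w\ge w'$. The prefix of length $ks$ of $\sigma(\sigma(w))$ is $\sigma(w')$, and $\sigma(w)$ is padded with the smallest digit. So $X\ge Y$ holds exactly if $\sigma(w')\ge\sigma(w)$, which by Lemma~\ref{lem:sigma}(i) means $w'\ge w$.

Hence the target can be covered if, and only if, some non-empty halting word $w$ satisfies $w=w'$. By Lemma~\ref{lem:sigma}(ii), this happens exactly if the queue automaton enters $h$.\qed
\end{proof}

\section{Inclusion for Integer Register Machines}\label{sec:inclusion}

We now turn to inclusion and allow arbitrary matrices. For $\mathfrak{A}\subseteq\zint^{d\times d}$, let $\mathfrak{A}^+$ consist of the block-diagonal matrices $\mathrm{diag}(A,I_m)$ with $A\in\mathfrak{A}\cup\{I_d\}$ and $m\ge0$. Thus a \ZRM$(\mathfrak{A}^+)$ is a \ZVASS\ together with one \emph{block} of $d$ counters on which the matrices of $\mathfrak{A}$ act. A matrix is \emph{periodic} if it has only finitely many distinct powers.

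\begin{theorem}\label{thm:inclusion}
Inclusion for \ZRM$(\mathfrak{A}^+)$ is decidable if, and only if, every matrix in the monoid generated by $\mathfrak{A}$ is periodic. For finite $\mathfrak{A}$, the problem is \coNEXP-complete if this monoid is finite, and undecidable otherwise.
\end{theorem}

The upper bounds follow from known results. A finitely generated monoid of periodic integer matrices is finite~\cite{MZ75}, so the matrices of a given instance generate a finite monoid, which can be computed. As in~\cite{BHMR21}, let the control guess the product $P$ of the matrices still to be applied, and let the counters hold $P$ times their original value. This yields a \ZVASS\ whose counter values in the states where $P$ is the identity form the original reachability set. That set is therefore definable in existential Presburger arithmetic, and inclusion becomes a $\Pi_2$-sentence. For fixed finite $\mathfrak{A}$ the sentence has polynomial size, which gives membership in \coNEXP. Hardness is inherited from \ZVASS. It remains to prove the following lemma.

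\begin{lemma}
If the monoid generated by $\mathfrak{A}$ contains a matrix $A$ that is not periodic, then inclusion for \ZRM$(\mathfrak{A}^+)$ is undecidable.
\end{lemma}
\begin{proof}
Every power of $A$ can be applied along a path. We may compare the sets of vectors that two machines $\mathcal{A}$ and $\mathcal{B}$ \emph{accept}, that is, reach in a designated state. Indeed, add a counter that is incremented only on a new transition from the designated state to a new sink. Let $\mathcal{B}$ also generate, on a separate branch, all vectors in which this counter is zero. Inclusion of the reachability sets is then equivalent to inclusion of the accepted sets.

\medskip\noindent\emph{Case 1: $A$ has an eigenvalue $\lambda$ with $|\lambda|>1$.}
Choose a complex left eigenvector $\vec{\ell}$ for $\lambda$, a vector $\vec{u}\in\zint^d$ with $\vec{\ell}\vec{u}\ne0$, and $r$ with $|\lambda^r|\ge2$. Encode a word over $\{0,1\}$ by starting from $\vec{u}$ and applying $\vec{v}\mapsto A^r\vec{v}+i\vec{u}$ for each letter $i$. If two distinct words had the same code, applying $\vec{\ell}$ would show that $\lambda^r$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. This is impossible, so the encoding is injective.

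Consider a \ZVASS\ that reads words over $\{0,1\}$ and accepts in a final state with all counters zero. It is undecidable whether it accepts all words~\cite{BB74,Gre78}. Let $\mathcal{B}$ simulate it on the ordinary counters, while encoding the word read in the block. Let $\mathcal{A}$ accept the codes of all words, with the ordinary counters equal to zero. Inclusion holds exactly if the given \ZVASS\ accepts all words.

\medskip\noindent\emph{Case 2: all eigenvalues of $A$ have modulus at most $1$.}
By Kronecker's theorem, they are zero or roots of unity. For a suitable power $U=A^r$, the space $\mathbb{Q}^d$ is the direct sum of the kernel and the image of $U$, and $U$ is unipotent on its image. It is not the identity there, since otherwise $U^2=U$ and $A$ would be periodic. Hence there are linearly independent integer vectors $\vec{u}_0$ and $\vec{u}_1$ with $U\vec{u}_0=\vec{u}_0$ and $U\vec{u}_1=\vec{u}_1+\vec{u}_0$.

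It is undecidable whether a system of linear equations and equations $x_ix_j=x_l$, with $i,j,l$ distinct, has a solution $\vec{x}\in\nat^m$~\cite{Mat70}. Let $\mathcal{A}$ accept all vectors $(\vec{0},\vec{x})$ with $\vec{x}\in\nat^m$, where $\vec{0}$ is the value of the block. We construct $\mathcal{B}$ so that, among these vectors, it accepts exactly those that violate some equation. It first guesses the equation. The violations of a linear equation form a semi-linear set, which a \ZVASS\ can generate.

For an equation $x_ix_j=x_l$, the machine $\mathcal{B}$ runs four loops in turn. The first increments $x_i$ and adds $\vec{u}_1$ to the block. The second increments $x_j$ and applies $U$. The third increments $x_l$ and subtracts $\vec{u}_0$ from the block. The fourth subtracts $\vec{u}_1$ from the block, say $t$ times. Finally, $\mathcal{B}$ adds $e\vec{u}_0$ for an arbitrary integer $e\ne0$, and gives arbitrary values in $\nat$ to the other variables. The block then holds
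\[
(x_i-t)\,\vec{u}_1+(x_ix_j-x_l+e)\,\vec{u}_0,
\]
which can be made zero exactly if $x_ix_j\ne x_l$. Hence inclusion holds if, and only if, the system has no solution.\qed
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

For integer register machines with diagonal matrices, coverability is decidable for exactly one more counter than reachability. With two counters, a run whose outcome is still open is confined to a band around a ray, and the problem is \PSPACE-complete. With three counters, two lexicographic comparisons are enough to check a computation. For inclusion in the presence of ordinary counters, no decidable class lies beyond the periodic monoids.

Some restriction on the matrices is needed in Theorem~\ref{thm:two}. A recent preprint shows that mortality is undecidable for $2\times2$ integer matrices~\cite{QSDL26}. A set of non-zero $2\times2$ matrices is mortal exactly if $\vec{\ell}P\vec{u}=0$ for some product $P$ of them, where $\vec{\ell}$ is a non-zero row and $\vec{u}$ a non-zero column of singular matrices in the set~\cite{BB02}. A final transition whose matrix has the rows $\vec{\ell}$ and $-\vec{\ell}$ turns this condition into a coverability question in dimension two.

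The case of arbitrary \emph{non-negative} $2\times2$ matrices remains open. There the winning configurations need not be within bounded distance of a cone: the loop $(x,y)\mapsto(x+y,y-1)$ already gives rise to a parabolic boundary. We also leave open the three-dimensional case in which only two of the counters may be multiplied.

\end{document}
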